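# Quantum knot homology by induction and restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webster categorified the Reshetikhin–Turaev link invariants for every simple Lie algebra and every labeling by finite dimensional representations. We give a short proof of this theorem, and of the categorification of tensor products on which it rests. The tensor product algebras and their braiding bimodules are pieces of a single quiver Hecke algebra. Standard modules and cups then become induced modules, and the tangle relations follow from the Mackey filtration.

## 1. Introduction

### 1.1. Quantum topology

Reshetikhin and Turaev [RT] attach a polynomial to each framed link labeled by representations of a simple Lie algebra $\mathfrak g$. Homology theories lifting special cases were found by Khovanov [Kh], Khovanov–Rozansky [KR], Mazorchuk–Stroppel [MS], Cautis–Kamnitzer [CK] and others. The general case is the main theorem of [W].

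**Theorem A** (Webster). *Let $\mathfrak g$ be a simple complex Lie algebra. There is a homology theory $\mathcal K(\mathcal L,\{\lambda_j\})$ for framed oriented links $\mathcal L$ whose components are labeled by dominant weights $\lambda_j$. Its values are bigraded vector spaces, finite dimensional in each homological degree and in each internal degree. Its graded Euler characteristic is the Reshetikhin–Turaev invariant.*

As in [W], the theory comes from functors attached to all labeled tangles. We know of no other proof that covers every $\mathfrak g$ and every labeling.

### 1.2. Categorification of tensor products

These functors act on derived categories of Webster's algebras $T^{\underline\lambda}$, where $\underline\lambda=(\lambda_1,\dots,\lambda_\ell)$ is a list of dominant weights. We also reprove his main result about these algebras.

**Theorem B** (Webster). *Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra. The finite dimensional graded $T^{\underline\lambda}$-modules carry a categorical action of $\mathfrak g$. Over $\mathbb Q(q)$, their Grothendieck group is canonically $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_\ell}$. The Grothendieck group of projectives is the integral form $V^{\mathbb Z}_{\lambda_1}\otimes\cdots\otimes V^{\mathbb Z}_{\lambda_\ell}$.*

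### 1.3. Summary

No result of [W] is used in the proofs, nor is the cyclotomic categorification theorem of [KK].

- In Section 2, we define an algebra $H$ in which red strands may cross. Standardization becomes induction, so it is exact from the start.
- In Section 3, we prove Theorem B from one short exact sequence. This replaces the parabolic 2-categories, flag categories and doubled algebras of [W].
- In Section 4, we deduce invertibility of crossings and the braid relations from the case of two strands. We need no Frobenius traces or tilting modules.
- In Section 5, we define cups by induction and check their relations on a one-dimensional module. This replaces the explicit resolutions in [W] and the diagrammatic calculation that pulls a strand through a cup.
- In Section 6, we prove isotopy invariance, show that Euler characteristics converge, and obtain Theorem A.

The algebras, the functors, the module $L_\lambda$, the triangularity of standard modules and the idea of testing relations on a highest weight object are Webster's. Red strands are treated as strands of a larger quiver Hecke algebra in [Yo]; compare [W2]. On characters this is Rosso's shuffle construction [Ros].

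For one red strand, Proposition 3.1 and the recursion in Theorem 3.2 are due to Kang and Kashiwara [KK]. We shorten their proofs by using a central element and by reducing to simple modules. Dupont and Naisse [DN] give a related dg approach to tensor products. Lemma 2.4 adapts [LV, Theorem 2.2], and the complex in Lemma 6.3 adapts Kato's duality for Hecke algebras [Ka].

### Notation and quoted results

Let $\Gamma$ index the simple roots $\alpha_i$, which we take linearly independent. Write $(\alpha_i,\alpha_i)=2d_i$ and $\mu^i=(\alpha_i,\mu)/d_i$. In $U_q(\mathfrak g)$, the element $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$, and
$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i.$$
We let $U^-_{\mathbb Z}$ be the divided power form and put $V^{\mathbb Z}_\lambda=U^-_{\mathbb Z}v_\lambda$.

Modules are graded left modules over a field $\Bbbk$. The shift $z$ raises degrees by one, and $q=z^{-1}$. Let $R$ be the KLR algebra for any of the usual homogeneous polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$, with $Q_{ii}=0$ and $Q_{ij}(1,0)\ne0$ for $i\neq j$.

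Besides standard facts about quantum groups, derived categories and tangle diagrams, we use the following.

**(Q1)** [KL1, KL2; Rou, Theorem 3.7]. A quiver Hecke algebra with $Q_{ab}(u,v)=Q_{ba}(v,u)$ has basis $\{\tau_wy^{\mathbf m}e(\mathbf a)\}$, where one reduced word is chosen for each permutation $w$. Some $Q_{ab}$ may be zero: replace them by an indeterminate and specialize.

**(Q2)** [KL1, KL2]. Simple $R$-modules are finite dimensional, absolutely simple, and self-dual after a shift. Their characters are linearly independent. The Grothendieck group of projectives is $U^-_{\mathbb Z}$, with $Re(i_1\cdots i_n)$ corresponding to $f_{i_n}\cdots f_{i_1}$. The nilHecke algebra on $a$ strands is a matrix algebra of size $a!$ over its center.

**(Q3)** [McN, BKM]. In finite type, $R$ has finite global dimension in each weight.

**(Q4)** [KMPY, Proposition B.1]. Locally nilpotent operators $e_i,f_i$ on a weight module that satisfy the other relations of $U_q(\mathfrak g)$ also satisfy the Serre relations.

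**(Q5)** [Br]. Rouquier's Kac–Moody 2-category is isomorphic to that of Khovanov–Lauda and Cautis–Lauda. This only serves to match our definition of a categorical action with Webster's.

## 2. The tensor product algebras

### 2.1. Definition and basic properties

A **black letter** is an element $i\in\Gamma$, of weight $-\alpha_i$. For each dominant weight we also take a supply of **red letters** of that weight. A **word** $\mathbf a=a_1\cdots a_n$ is a sequence of letters in which no red letter repeats. Its weight is the sum of the weights of its letters. We often name a red letter by its weight.

**Definition 2.1.** Put $Q_{ir}(u,v)=Q_{ri}(v,u)=u^{(\operatorname{wt}r)^i}$ and $Q_{rs}=0$ for red letters $r,s$. Let $H$ be the resulting quiver Hecke algebra, with the dots on red letters set to zero.

Explicitly, $H$ is generated by orthogonal idempotents $e(\mathbf a)$, **dots** $y_k$ that commute with them and with each other, and **crossings** $\tau_k$. Distant crossings commute, $\tau_ke(\mathbf a)=e(s_k\mathbf a)\tau_k$, and $y_ke(\mathbf a)=0$ if $a_k$ is red. With $Q=Q_{a_ka_{k+1}}$, the other relations are
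$$\begin{aligned}
(\tau_ky_l-y_{s_k(l)}\tau_k)e(\mathbf a)&=\delta_{a_k,a_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\mathbf a),\\
\tau_k^2e(\mathbf a)&=Q(y_k,y_{k+1})e(\mathbf a),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\mathbf a)&=\delta_{a_k,a_{k+2}}\frac{Q(y_k,y_{k+1})-Q(y_{k+2},y_{k+1})}{y_k-y_{k+2}}e(\mathbf a).
\end{aligned}$$
A dot on $i$ has degree $2d_i$, and a crossing of $a,b$ has degree $-(\operatorname{wt}a,\operatorname{wt}b)$. Only crossings of two red letters can have nonintegral degree.

The dot on a given red letter is central before we kill it. So (Q1) gives $H$ the basis $\tau_wy^{\mathbf m}e(\mathbf a)$ with black dots only. The relations give the usual **straightening rule**: modulo terms with fewer crossings, dots slide through crossings, a reduced product of crossings depends only on its permutation, and a nonreduced product vanishes.

The algebra $H$ is a direct sum of blocks, one for each multiset of letters. Each block is finite over a central ring of symmetric polynomials. The anti-involution $\psi$ fixing the generators turns a left module $X$ into a right module $X^\psi$, and defines a duality $X\mapsto X^\circledast$. The **mirror** automorphism reverses words and negates crossings of equal letters. The **words of** a module $X$ are those $\mathbf a$ with $e(\mathbf a)X\ne0$.

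**Definition 2.2.** Let $e_{\underline\lambda}$ project onto the words whose red letters are $\underline\lambda$, in that order. Put $X_{\underline\lambda}=e_{\underline\lambda}X$ and $A^{\underline\lambda}=e_{\underline\lambda}He_{\underline\lambda}$. Let $T^{\underline\lambda}$ be the quotient of $A^{\underline\lambda}$ by the idempotents of words that begin with a black letter.

We drop superscripts when they are clear. The relations are homogeneous in the number of red/red crossings, and $\bigoplus A^{\underline\lambda}$ is the part with none. Thus $A^{\underline\lambda}$ is presented by the generators and relations not involving these crossings. Up to the sign of $\tau$, this is Webster's presentation of $\tilde T^{\underline\lambda}$, so $T^{\underline\lambda}$ is his algebra. It also follows that an $A^{\underline\lambda}$-module is the same as an $H$-module with $X=X_{\underline\lambda}$.

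Setting the red/black crossings to zero in the relations shows the following.

- A $T^\lambda$-module is an $R$-module killed by all $y_1^{\lambda^{i_1}}e(\mathbf i)$.
- An $A^{\lambda,\mu}$-module whose words begin and end in red is an $R$-module killed by these elements and by all $y_n^{\mu^{i_n}}e(\mathbf i)$.

**Lemma 2.3.** *The algebra $T^{\underline\lambda}$ is finite dimensional in each weight.*

*Proof.* It suffices to show that the dots are nilpotent. We have $y_1=0$. Suppose $y_k^N=0$ and $a_{k+1}$ is black.

If $a_k=a_{k+1}$, the involution $1+(y_k-y_{k+1})\tau_k$ conjugates $y_ke(\mathbf a)$ to $y_{k+1}e(\mathbf a)$. Otherwise
$$0=\tau_ky_k^N\tau_ke(\mathbf a)=y_{k+1}^NQ(y_k,y_{k+1})e(\mathbf a),$$
and $Q(0,v)$ is a nonzero monomial. In both cases $y_{k+1}e(\mathbf a)$ is nilpotent. ∎

### 2.2. Induction and restriction

Concatenation embeds the tensor product of two blocks in $H$. Let $e$ be the image of its identity. By (Q1),
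$$He=\bigoplus_w\tau_w(H\otimes H),\tag{2.1}$$
where $w$ runs over shuffles. Hence the induced module $Y*Z=He\otimes_{H\otimes H}(Y\boxtimes Z)$ is exact in $Y$ and $Z$. Its words are the shuffles of their words. Restriction $\operatorname{Res}$ is multiplication by $e$, and we call its right adjoint $\operatorname{Coind}$.

We write $Y'\boxtimes Y''$ as shorthand for a restriction of $Y$, whether or not it is an outer product. The **Mackey filtration** of $\operatorname{Res}(Y*Z)$ has subquotients
$$z^{-(\operatorname{wt}Y'',\operatorname{wt}Z')}\,(Y'*Z')\boxtimes(Y''*Z''),$$
ordered by the number of crossings needed to exchange $Y''$ and $Z'$. The term needing none is a submodule. This is [KL1, Proposition 2.18], whose proof uses only the basis and straightening.

**Lemma 2.4.** *For finite dimensional modules, $(Y*Z)^\circledast\cong Z^\circledast*Y^\circledast$ up to shift.*

*Proof.* Equivalently, $Y*Z\cong\operatorname{Coind}(Z\boxtimes Y)$ up to shift. Let $w_1$ be the longest shuffle. Taking the coefficient of $\tau_{w_1}$ is the top Mackey quotient $\operatorname{Res}(Y*Z)\to Z\boxtimes Y$. Its adjoint is a map $Y*Z\to\operatorname{Coind}(Z\boxtimes Y)$ between modules of equal dimension.

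Given $x=\sum\tau_w\otimes x_w\ne0$, choose a longest $w$ with $x_w\ne0$, and put $u=w_1w^{-1}$. The lengths of $u$ and $w$ add to that of $w_1$. By straightening, the coefficient of $\tau_{w_1}$ in $\tau_ux$ is $x_w$. So the map is injective. ∎

For an $A^{\underline\lambda}$-module $X$ and an $A^{\underline\mu}$-module $Y$, put
$$X\circ Y=(X*Y)_{\underline\lambda\,\underline\mu}.$$
This is induction from $A^{\underline\lambda}\otimes A^{\underline\mu}$ to $A^{\underline\lambda\,\underline\mu}$. It is exact and associative. It takes $T$-modules to $T$-modules, because a shuffle of words beginning in red begins in red.

For any shuffle $\underline\nu$ of $\underline\lambda$ and $\underline\mu$, (2.1) shows that $e_{\underline\nu}H(e_{\underline\lambda}\otimes e_{\underline\mu})$ is projective over $A^{\underline\lambda}\otimes A^{\underline\mu}$. Therefore
$$e_{\underline\nu}He_{\underline\lambda\,\underline\mu}\otimes^L_A(X\circ Y)\cong(X*Y)_{\underline\nu},\tag{2.2}$$
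and similarly for more factors.

Suppose the words of $X$ end in red and those of $Y$ begin in red. Then concatenation is the only shuffle with red order $\underline\lambda\,\underline\mu$. Adjunction gives natural isomorphisms of $A$-modules
$$X\circ Y\cong\operatorname{Coind}(X\boxtimes Y)_{\underline\lambda\,\underline\mu}\cong z^{(\operatorname{wt}X,\operatorname{wt}Y)}(Y*X)_{\underline\lambda\,\underline\mu},\tag{2.3}$$
since each of these is equal to its restriction $X\boxtimes Y$.

For a letter $a$, let $P_a=He(a)$. Thus $P_i=\Bbbk[t]$ for a black letter, and $P_\lambda=\Bbbk$ for a red one.

### 2.3. Standard modules

A **standard product** is a module $M_1\circ\cdots\circ M_\ell$ with $M_j$ a simple $T^{\lambda_j}$-module. Write $D^b(T)$ for the bounded derived category of finite dimensional $T$-modules.

**Lemma 2.5.** *Standard products generate $D^b(T^{\underline\lambda})$. Taken up to shift, they give a basis of its Grothendieck group over $\mathbb Z[z^{\pm1}]$. Simple $T^{\underline\lambda}$-modules are absolutely simple.*

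*Proof.* We induct on $\ell$, starting from (Q2). Define the depth of a module to be the least number of letters following the last red letter in any of its words.

Let $X$ be a simple $T^{\lambda_1,\dots,\lambda_{\ell-1}}$-module, and let $Y$ be a simple $T^{\lambda_\ell}$-module with $n$ black letters. Then $X\circ Y$ has depth $n$, and the words attaining this depth span the simple module $X\boxtimes Y$. So $X\circ Y$ has exactly one composition factor of depth $n$, and the others are deeper. That factor determines $X\boxtimes Y$, and its endomorphism ring embeds in $\operatorname{End}(X\boxtimes Y)=\Bbbk$.

Conversely, let $S$ be simple of depth $n$, and cut its words so that the second piece consists of $\lambda_\ell$ and $n$ black letters. By the definition of depth, the second piece begins in red. So the restriction contains some $X\boxtimes Y$, and $S$ is a quotient of $X\circ Y$. The modules $X\circ Y$ are therefore unitriangular with respect to the simples, which proves the lemma. ∎

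## 3. The categorical action

### 3.1. An exact sequence

Let $E_i$ restrict a module to the words ending in $i$ and delete that letter. On $T$-modules it has the left adjoint $F_iM=T\otimes_A(M\circ P_i)$.

**Proposition 3.1.** *For a finite dimensional $T$-module $M$ of weight $\mu$, there is a natural exact sequence*
$$0\to z^{(\alpha_i,\mu)}P_i\circ M\xrightarrow{\ \rho_M\ }M\circ P_i\to F_iM\to0,$$
*compatible with the endomorphism $t$ of $P_i$. In particular, $F_i$ is exact.*

*Proof.* A word of $M\circ P_i$ begins in black only when the new letter comes first. By the Mackey filtration, these words span $z^{(\alpha_i,\mu)}P_i\boxtimes M$. Adjunction gives the map
$$\rho_M(t^k\boxtimes m)=\tau_1\cdots\tau_n(m\boxtimes t^k),$$
where $n$ is the length of the words of $M$. It is bijective on the words that begin in black. Hence its cokernel is $F_iM$, and its kernel is a $T$-module.

The sum $p$ of the dots on all letters $i$ is central. It is nilpotent on the kernel by Lemma 2.3. But $p$ is injective on $P_i\boxtimes M$, where it acts as $t+p|_M$. By (2.1) it is then injective on $P_i\circ M$. So the kernel is zero. ∎

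For $T$-modules $X,Y$ we obtain exact sequences
$$\begin{aligned}
0\to X\circ E_iY\to E_i(X\circ Y)&\to z^{(\alpha_i,\operatorname{wt}Y)}E_iX\circ Y\to0,\\
0\to z^{(\alpha_i,\operatorname{wt}Y)}F_iX\circ Y\to F_i(X\circ Y)&\to X\circ F_iY\to0.
\end{aligned}\tag{3.1}$$
The first is the Mackey filtration. The second follows from $\rho_{X\circ Y}=(1\circ\rho_Y)(\rho_X\circ1)$.

### 3.2. The commutation relations

Right multiplication on $P_{i_1}\circ\cdots\circ P_{i_n}$ makes $R$ act on products of the $F_i$. Let $\eta,\varepsilon$ be the unit and counit of $(F_i,E_i)$. Let $\sigma\colon F_jE_i\to E_iF_j$ be the mate of the crossing. Rouquier's definition of a categorical action [Rou], in the convention of [KK] where $F_i$ is the left adjoint, requires exactly the following in addition. We suppress shifts.

**Theorem 3.2.** *The map $\sigma$ is invertible for $i\ne j$. On weight $\mu$, with $d=\mu^i$, the following maps are invertible:*
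$$\begin{aligned}
(\sigma,\eta,t\eta,\dots,t^{d-1}\eta)&\colon F_iE_i\oplus\mathrm{Id}^{\oplus d}\to E_iF_i&&(d\ge0),\\
(\sigma,\varepsilon,\varepsilon t,\dots,\varepsilon t^{-d-1})&\colon F_iE_i\to E_iF_i\oplus\mathrm{Id}^{\oplus(-d)}&&(d\le0).
\end{aligned}$$

*Proof.* By exactness, it suffices to evaluate on a simple module $M$. By (2.1),
$$E_i(M\circ P_j)=(E_iM\circ P_j)\oplus\delta_{ij}M[t].$$
Here $M[t]=M\boxtimes P_i$, and the first summand is embedded by $m\boxtimes1\mapsto\tau_n(m\boxtimes1)$. This embedding induces $\sigma$. For $i=j$, the relation $\tau_ny_{n+1}=y_n\tau_n+1$ shows that $t$ acts by
$$t(u,x)=(tu,\ tx+\varepsilon u).\tag{3.2}$$

The module $E_i(P_j\circ M)$ contains $P_j\circ E_iM$ with quotient $\delta_{ij}M[t]$. The formula for $\rho_M$ shows that it restricts to $\rho_{E_iM}$ on this submodule. Dividing out gives an exact sequence
$$0\to\delta_{ij}z^{2(\alpha_i,\mu)}M[t]\xrightarrow{(\xi,\varphi)}z^{-(\alpha_i,\alpha_j)}F_jE_iM\oplus\delta_{ij}M[t]\to E_iF_jM\to0.\tag{3.3}$$
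Its last map has components $\sigma$ and $t^k\eta$. This settles the case $i\ne j$.

Let $i=j$. Since $M$ is absolutely simple and $\varphi$ is homogeneous, $\varphi(t^km)=c_kt^{k+d}m$ for scalars $c_k$, with $c_k=0$ when $k+d<0$. By (3.2), we have $\xi t=t\xi$ and $\varphi t=t\varphi+\varepsilon\xi$. But $\varepsilon\xi$ takes values in $t^0M$. So $c_k$ has a constant value $c$ for $k\ge\max(0,-d)$, and
$$\varepsilon t^a\xi(t^km)=c\,\delta_{a+k,-d-1}\,m.$$
If $c$ were zero, $\xi$ would embed $M[t]$ in a finite dimensional module. Hence $c\ne0$.

For $d\ge0$, the map $\varphi$ is an isomorphism onto $t^dM[t]$, and the claim follows from (3.3). For $d<0$, it is onto with kernel $N=\bigoplus_{k<-d}t^kM$. Then $\sigma$ is onto with kernel $\xi(N)$. The last display shows that the maps $\varepsilon t^a$ identify this kernel with $M^{\oplus(-d)}$. ∎

### 3.3. Decategorification

*Proof of Theorem B.* The action is given by Theorem 3.2 and (Q5). Let $G^{\underline\lambda}$ be the Grothendieck group over $\mathbb Q(q)$. By (3.3), on weight $\mu$,
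$$[E_i][F_j]-z^{-(\alpha_i,\alpha_j)}[F_j][E_i]=\delta_{ij}\frac{1-z^{2(\alpha_i,\mu)}}{1-z^{2d_i}}.$$
So $e_i=q^{-d_i}K_i[E_i]$ and $f_i=[F_i]$ satisfy the commutator relation of $U_q(\mathfrak g)$.

Clearly $e_i$ is locally nilpotent. To treat $f_i$, set $z=1$. Let $r_k$ be the rank of the weight space $\mu-k\alpha_i$, and let $t_k$ be the trace of $[E_i][F_i]$ on it. Then $t_k\ge0$, since exact functors have nonnegative matrices in the basis of simples. The commutator relation gives
$$t_k-t_{k-1}=(\mu^i-2k)r_k.$$
This forces $r_k=0$ for large $k$. By (Q4), $G^{\underline\lambda}$ is an integrable $U_q(\mathfrak g)$-module.

For $\ell=1$, a vector of weight other than $\lambda$ that is killed by every $e_i$ has zero character. It is therefore zero by (Q2). Complete reducibility gives $G^\lambda=V_\lambda$, with $[P_\lambda]=v_\lambda$. Lemma 2.5 and (3.1) now show that $\circ$ induces an isomorphism of representations
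$$V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_\ell}\cong G^{\underline\lambda}.$$

It remains to find the lattice of projectives. Take $X,Y$ as in Lemma 2.5, with $X=\Bbbk$ if $\ell=1$. Let $P_X$ be the projective cover of $X$ over $T$, and let $Q_Y$ be the projective cover of $Y$ over $R$. The module
$$P_{X,Y}=T\otimes_A(P_X\circ P_{\lambda_\ell}\circ Q_Y)$$
is projective. By adjunction, $\operatorname{Hom}(P_{X,Y},X'\circ Y')$ vanishes if $Y'$ has more black letters than $Y$. If they have equally many, it has dimension $\delta_{X,X'}\delta_{Y,Y'}$.

By this unitriangularity, the $P_{X,Y}$ form a basis of the Grothendieck group of projectives. By (Q2) and induction on $\ell$, their classes in $G^{\underline\lambda}$ span
$$U^-_{\mathbb Z}\cdot\big(V^{\mathbb Z}_{\lambda_1}\otimes\cdots\otimes V^{\mathbb Z}_{\lambda_{\ell-1}}\otimes v_{\lambda_\ell}\big)=V^{\mathbb Z}_{\lambda_1}\otimes\cdots\otimes V^{\mathbb Z}_{\lambda_\ell}.$$
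The equality holds because $\Delta(u)$ is $1\otimes u$ plus terms with a shorter second factor. In each weight the two groups have the same rank, so this surjection is an isomorphism. ∎

### 3.4. Derived categories

We now show that derived functors over $T$ can be computed over $A$. For $N,X\in D^-(A)$, put
$$\pi X=T\otimes_A^LX,\qquad\langle N,X\rangle=N^\psi\otimes_A^LX.$$
The pairing is symmetric, and $\langle N,X\circ Y\rangle=\langle\operatorname{Res}N,X\boxtimes Y\rangle$.

Call $X$ **negligible** if $\pi X=0$. Equivalently, $\langle N,X\rangle=0$ for every bounded above complex $N$ of $T$-modules. The module $P_i$ is negligible. If $X$ is negligible, then so is $X\circ Y$, because $\operatorname{Res}N$ is a $T$-module in its first factor.

**Proposition 3.3.** *The cone of $X\to\pi X$ is always negligible. The category $\mathcal D^{\underline\lambda}=D^-(T^{\underline\lambda})$ is equivalent to the full subcategory of $D^-(A^{\underline\lambda})$ of complexes whose cohomology groups are $T$-modules.*

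*Proof.* We show by induction on the word $\mathbf a$ that $Ae(\mathbf a)\to Te(\mathbf a)$ has negligible kernel. For a further letter $b$, this map factors as
$$Ae(\mathbf ab)=Ae(\mathbf a)\circ P_b\to Te(\mathbf a)\circ P_b\to Te(\mathbf ab).$$
The first arrow has negligible kernel by induction. The second is the passage to the largest quotient that is a $T$-module. It is an isomorphism if $b$ is red. If $b$ is black, its kernel is a shift of $P_b\circ Te(\mathbf a)$ by Proposition 3.1, and so is negligible.

Thus $T\otimes^L_AT\cong T$, which gives the first claim. Using projective resolutions over $T$, we get $\pi X\cong X$ for every bounded above complex of $T$-modules. This is full faithfulness. By truncation, $\pi X\cong X$ whenever the cohomology of $X$ consists of $T$-modules. ∎

In particular, Proposition 3.1 gives $\pi(M\circ P_i)=F_iM$.

## 4. Braiding functors

From now on $\mathfrak g$ is finite dimensional. Gradings lie in $\frac1D\mathbb Z$, where $D$ is the determinant of the Cartan matrix.

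**Definition 4.1.** Let $\underline\nu'$ be obtained from $\underline\nu$ by exchanging entries $k$ and $k+1$. Put
$$\mathbb B_k=e_{\underline\nu'}He_{\underline\nu}\otimes^L_A-.$$

By (2.1) and its image under $\psi$, this functor is **local**: it commutes with induction and restriction whenever the two red letters lie in the same factor. For example, if both belong to $\underline\lambda$, then
$$e_{\underline\lambda'\underline\mu}H(e_{\underline\lambda}\otimes e_{\underline\mu})\cong A^{\underline\lambda'\underline\mu}e\otimes_{A\otimes A}\big(e_{\underline\lambda'}He_{\underline\lambda}\otimes A^{\underline\mu}\big).$$
The first tensor factor is projective over $A\otimes A$, so $\mathbb B_k(X\circ Y)\cong\mathbb B_kX\circ Y$.

**Lemma 4.2.** *Let $X=Y*Z$ for finite dimensional $H$-modules $Y,Z$. Suppose that entry $k$ of $\underline\nu$ is a letter $r$ of $Y$, and entry $k+1$ is a letter $s$ of $Z$. Then the action of $H$ induces isomorphisms*
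$$\mathbb B_kX_{\underline\nu}\to X_{\underline\nu'},\qquad X_{\underline\nu}\to\operatorname{RHom}_A(e_{\underline\nu'}He_{\underline\nu},X_{\underline\nu'}).$$

*Proof.* If $r,s$ are the only red letters, the first map is an isomorphism by (2.2).

In general, every word of red order $\underline\nu'$ can be cut in three so that the middle piece contains $r,s$ and no other red letter. It suffices to check the first map after each such restriction. By locality, it becomes the corresponding map for the middle copy of $H$ acting on $\operatorname{Res}X$. Over that copy, the Mackey subquotients are sums of summands of modules $Y'*Z'$ whose only red letters are $r$ in $Y'$ and $s$ in $Z'$. So the first case applies.

The second map is dual to the first map for $X^\circledast$, with $\underline\nu$ and $\underline\nu'$ exchanged. That is an isomorphism by Lemma 2.4. ∎

**Theorem 4.3.** *Each $\mathbb B_k$ restricts to equivalences $D^b(T^{\underline\nu})\to D^b(T^{\underline\nu'})$ and $\mathcal D^{\underline\nu}\to\mathcal D^{\underline\nu'}$. On these categories, the composite along a reduced word taking $\underline\lambda$ to $\underline\nu$ is $e_{\underline\nu}He_{\underline\lambda}\otimes^L_A-$. In particular, the braid relations hold.*

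*Proof.* Let $X=M_1*\cdots*M_\ell$, where each $M_j$ is a simple $T$-module with one red letter. All components of $X$ are finite dimensional $T$-modules. The two maps of Lemma 4.2 correspond under adjunction. So, whenever that lemma applies, the unit is invertible on $X_{\underline\nu}$ and the counit is invertible on $X_{\underline\nu'}$.

Take the factors in the order $\underline\nu$. Then the $X_{\underline\nu}$ are the standard products, which generate the source. Next take the factors in the reverse of the order $\underline\nu'$. Lemma 4.2 still applies, and by Lemma 2.4 the $X_{\underline\nu'}$ are the duals of standard products, which generate the target. This proves the equivalence on $D^b$.

By Proposition 3.3, the functor is given on $\mathcal D$ by the complex of bimodules $\mathbb B_kT$. A complex of bimodules inducing an equivalence on $D^b$ is a two-sided tilting complex [Ri]. It has an inverse bounded complex of bimodules, so we also get an equivalence on $\mathcal D$.

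Finally, multiplication maps the composite along a reduced word to $e_{\underline\nu}He_{\underline\lambda}\otimes_A^L-$. Evaluate on a standard product $X_{\underline\lambda}$. The source maps isomorphically to $X_{\underline\nu}$ by Lemma 4.2, and so does the target by (2.2). Hence the map is invertible on $D^b(T)$. It is then invertible on $T$, and therefore on $\mathcal D$. ∎

We have $\langle N,\mathbb B_kX\rangle=\langle\mathbb B_kN,X\rangle$. As $\mathbb B_k$ preserves $\mathcal D$, it also preserves negligible complexes. Hence it commutes with $\pi$.

**Corollary 4.4.** *The functor $\mathbb B_k$ induces the braiding $\mathcal R$ of tensor factors $k$ and $k+1$.*

*Proof.* By locality, assume there are two factors $V_\lambda\otimes V_\mu$. The functor commutes with $\pi(-\circ P_i)$, so its class commutes with $f_i$. By (2.2) and (2.3),
$$\mathbb B_1(M\circ P_\mu)\cong z^{-(\operatorname{wt}M,\mu)}P_\mu\circ M.$$
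This agrees with $\mathcal R(v\otimes v_\mu)=q^{(\operatorname{wt}v,\mu)}v_\mu\otimes v$. The vectors $v\otimes v_\mu$ generate under the $f_i$. ∎

## 5. Rigidity structures

### 5.1. The invariant module

Write $\lambda^*=-w_0\lambda$. Since the lowest weight space of $V_\lambda$ is a line, $T^\lambda$ has a unique self-dual simple module $C_\lambda$ of weight $-\lambda^*$.

**Lemma 5.1.** *The block of $T^\lambda$ of weight $-\lambda^*$ is semisimple. Appending a red letter $\lambda^*$ to the words of $C_\lambda$ makes it an $A^{\lambda,\lambda^*}$-module $L_\lambda$. We have $E_iL_\lambda=F_iL_\lambda=0$.*

*Proof.* A reduced expression for $w_0$ gives a lowest weight vector $f_{i_N}^{a_N}\cdots f_{i_1}^{a_1}v_\lambda$ in which each power traverses a whole $\mathfrak{sl}_2$-string. Let $e$ be the idempotent of the word $\lambda\,i_1^{a_1}\cdots i_N^{a_N}$. Then
$$eTe=E_{i_1}^{a_1}\cdots E_{i_N}^{a_N}F_{i_N}^{a_N}\cdots F_{i_1}^{a_1}P_\lambda$$
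has dimension $\prod(a_j!)^2$, by Theorem B at $q=1$.

The product of the nilHecke algebras maps unitally to $eTe$ and contains a unital matrix algebra of size $\prod a_j!$. So $eTe$ is that matrix algebra. The unique indecomposable projective of the block thus has endomorphism ring $\Bbbk$, and is simple.

Put $d=(\lambda^*)^i$. Since $F_iC_\lambda=0$, the module $F_iE_iC_\lambda$ has length $d$. So
$$\operatorname{End}(E_iC_\lambda)=\operatorname{Hom}(F_iE_iC_\lambda,C_\lambda)$$
has dimension $d$. The last dot is a nilpotent element of this ring, so its $d$th power vanishes. By Section 2.1, $L_\lambda$ exists.

Its words end in red, so $E_iL_\lambda=0$. Its class is therefore a highest weight vector of weight zero, which forces $F_iL_\lambda=0$. ∎

**Lemma 5.2.** *There is a shift $\theta_\lambda=z^{b_\lambda}[m_\lambda]$ with $\mathbb B_1L_\lambda\cong\theta_\lambda L_{\lambda^*}$, and $\theta_\lambda=\theta_{\lambda^*}$.*

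*Proof.* By Theorem 4.3 and its mirror image, $\mathbb B_1L_\lambda$ has finite dimensional cohomology whose words begin and end in red. By Lemma 5.1, each cohomology group is a direct sum of shifts of $L_{\lambda^*}$.

If there were cohomology in two degrees, a nonzero map from the top group to a grading shift of the bottom group would give a negative self-extension. This is impossible, as $\mathbb B_1$ is an equivalence. Indecomposability leaves a single copy of $L_{\lambda^*}$. Finally, the mirror exchanges $L_\lambda$ and $L_{\lambda^*}$ and commutes with $\mathbb B_1$. ∎

### 5.2. Cups and caps

**Definition 5.3.** On $D^-(A)$, define functors that create and remove the first two red letters by
$$U_\lambda X=L_\lambda\circ X,\qquad U_\lambda^tX=L_\lambda^\psi\otimes^L_{A^{\lambda,\lambda^*}}\operatorname{Res}X.$$

By construction, $\langle N,UX\rangle=\langle U^tN,X\rangle$.

**Lemma 5.4.** *The functors $U$ and $U^t$ preserve $\mathcal D$ and preserve negligible complexes. On $\mathcal D$, the functor $U^t$ is left adjoint to $U$. If $X$ contains the first two red letters, then $U^t(X\circ Y)\cong U^tX\circ Y$ naturally.*

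*Proof.* We know that $U$ preserves $\mathcal D$. Since $F_iL_\lambda=0$, the module $L_\lambda\circ P_i$ is negligible. So for $N\in\mathcal D$ and any word $\mathbf a$,
$$e(i\mathbf a)U^tN=\langle N,L_\lambda\circ P_i\circ Ae(\mathbf a)\rangle=0.$$
Thus $U^t$ preserves $\mathcal D$. The pairing then shows that both functors preserve negligible complexes.

The right adjoint of $U^t$ is coinduction over $A$ of $L_\lambda^\circledast\boxtimes-$. On $T$-modules this is $U$, by (2.3) and the self-duality of $L_\lambda$.

For the last claim, use the Mackey filtration of $\operatorname{Res}(X\circ Y)$. The submodule with $Y'$ empty contributes $U^tX\circ Y$. In every other term, $Y'$ is nonempty and black. Then $\langle L_\lambda,X'\circ Y'\rangle=0$, because no word of $L_\lambda$ ends in black. ∎

The next lemma reduces relations between these functors to their values on a one-dimensional module.

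**Lemma 5.5.** *Let $\Psi$ be a composite of functors $U,U^t,\mathbb B_k$ that is defined on a single red letter $\mu$. Let $\Psi'$ be $\mathrm{Id}$ or $U_\lambda$. If $\Psi P_\mu\cong\Psi'P_\mu$, then $\Psi\cong\Psi'$ on $\mathcal D^{\mu,\underline\nu}$ for every $\underline\nu$.*

*Proof.* Put $T=T^{\mu,\underline\nu}$. Then $T=\pi(P_\mu\circ A^{\underline\nu})$. By (Q1), prefixing the letter $\mu$ defines a surjection of algebras $A^{\underline\nu}\to T$.

Both functors preserve $\mathcal D$ and negligible complexes, so they commute with $\pi$. They also commute with induction on the right. Hence
$$\Psi T\cong\pi(\Psi P_\mu\circ A^{\underline\nu})\cong\pi(\Psi'P_\mu\circ A^{\underline\nu})\cong\Psi'T,$$
compatibly with right multiplication by $A^{\underline\nu}$.

The complex $\Psi'T$ is concentrated in degree zero. So this is an isomorphism of modules commuting with the right action of $T$, that is, an isomorphism of bimodules. On $\mathcal D$, the two functors are the derived tensor products with these bimodules. ∎

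**Proposition 5.6.** *On $\mathcal D$, whenever the labels match, we have*
$$\begin{aligned}
\text{(a)}\quad&\mathbb B_{k+2}U_\lambda\cong U_\lambda\mathbb B_k,&\qquad\text{(b)}\quad&\mathbb B_1U_\lambda\cong\theta_\lambda U_{\lambda^*},\\
\text{(c)}\quad&\mathbb B_2\mathbb B_1^2\mathbb B_2U_\lambda\cong U_\lambda,&\text{(d)}\quad&U^t_\lambda\mathbb B_2U_\lambda\cong z^{-(\lambda,\lambda)}\,\mathrm{Id}.
\end{aligned}$$

*Proof.* Parts (a) and (b) follow from locality and Lemma 5.2. For the other two, Lemma 5.5 lets us evaluate on $P_\mu$.

For (c), recall that $L_\lambda$ has weight zero and that its words begin and end in red. Theorem 4.3, (2.2) and (2.3) give
$$\mathbb B_1\mathbb B_2(L_\lambda\circ P_\mu)\cong P_\mu\circ L_\lambda,\qquad\mathbb B_2\mathbb B_1(P_\mu\circ L_\lambda)\cong L_\lambda\circ P_\mu.$$

For (d), call the red letters of $L_\lambda$ by the names $a,b$, and let $c$ be a third, of weight $\lambda^*$. By (2.2), $\mathbb B_2(L_\lambda\circ P_c)=(L_\lambda*P_c)_{acb}$. Applying $U^t$ begins by restricting to the words that end in $b$ and cutting off that letter. The Mackey filtration has one term, namely $z^{-(\lambda,\lambda)}C_\lambda\circ P_c$. Finally,
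$$\langle L_\lambda,C_\lambda\circ P_c\rangle=\langle C_\lambda,C_\lambda\rangle=C_\lambda^\psi\otimes^L_{T^\lambda}C_\lambda=\Bbbk,$$
by Proposition 3.3 and Lemma 5.1. ∎

## 6. Knot invariants

### 6.1. Independence of projection

We use the same symbol for a braid and its functor. Let $\beta_j$ be the positive braid carrying the first two strands, side by side, across the next $j$ strands. The cup and cap with $j$ strands to their left are
$$\cup_j=\beta_jU_\lambda,\qquad\cap_j=\theta_\lambda^{-1}z^{(\lambda,\lambda)}\,U_\lambda^t\beta_j^{-1}.$$
Thus $\cap_j$ is a shift of the left adjoint of $\cup_j$.

Slice an oriented labeled tangle diagram into crossings, cups and caps. At each level, record $\lambda$ for an upward strand labeled $\lambda$, and $\lambda^*$ for a downward one. Composing the functors $\mathbb B_k^{\pm1},\cup_j,\cap_j$ from bottom to top gives a functor $\Phi$.

**Lemma 6.1.** *Let $\gamma$ be a braid in which two strands run side by side without twisting, from positions $j+1,j+2$ to positions $j'+1,j'+2$. Let $\bar\gamma$ be the braid obtained by deleting them. Then*
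$$\gamma\,\cup_j\cong\cup_{j'}\,\bar\gamma,\qquad\cap_{j'}\,\gamma\cong\bar\gamma\,\cap_j.$$

*Proof.* Replacing $\gamma$ by $\beta_{j'}^{-1}\gamma\beta_j$, we may assume $j=j'=0$. Then $\gamma$ arises by doubling the first strand of a braid whose first strand ends in first position. The group of such braids is generated by $\sigma_1^2,\sigma_2,\sigma_3,\dots$. For these generators, the claim is Proposition 5.6(c) and (a). Taking adjoints gives the statement for caps. ∎

**Theorem 6.2.** *Up to isomorphism, $\Phi$ depends only on the labeled tangle with its blackboard framing.*

*Proof.* Sliced diagrams of isotopic tangles are related by the following five kinds of moves, with arbitrary orientations and labels; see [FY] or [Oh, Chapter 3].

*Reidemeister II and III.* These are Theorem 4.3.

*Passing a strand over or under a cup or cap.* This is Lemma 6.1.

*Exchanging the heights of distant pieces.* If one piece is a crossing, use Theorem 4.3 or Lemma 6.1.

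Otherwise, first consider a cup at the far right. By (2.2) and (2.3), the positive braid moving the last pair to the front takes $X\circ L_\lambda$ to $L_\lambda\circ X$. By Lemma 6.1, the cup at the far right is therefore $-\circ L_\lambda$. This commutes with $\mathbb B_k^{\pm1}$, $U$ and $U^t$, hence with every cup or cap on the other strands.

Any cup is this one followed by a braid carrying the new pair to the left. By Lemma 6.1, a distant cup or cap slides through that braid. This proves the cup/cup and cup/cap cases. The cap/cap case follows by adjunction.

*Canceling a cup against a cap.* By Lemma 6.1, we may move the three strands to the far left. Proposition 5.6(b) and adjunction give $\cap_0\mathbb B_1\cong\theta\cap_0$, while (d) gives $\cap_0\mathbb B_2\cup_0\cong\theta^{-1}$. Also $\cap_1\cong\cap_0\mathbb B_2\mathbb B_1$ by Lemma 6.1. Hence
$$\cap_0\cup_1=\cap_0\mathbb B_1\mathbb B_2\cup_0\cong\mathrm{Id},\qquad\cap_1\cup_0\cong\cap_0\mathbb B_2\mathbb B_1\cup_0\cong\mathrm{Id}.$$

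*Reidemeister I.* Modulo the preceding moves, this undoes a crossing of the two legs of a cup or cap. By (b) and the braid relations, $\mathbb B_{j+1}^{\pm1}\cup_j\cong\theta^{\pm1}\cup_j$, and likewise for caps. The legs have opposite orientations, so this crossing has writhe $\mp1$.

Let $\operatorname{wr}_j$ be the self-writhe of the $j$th component. We have shown that $\Phi\cdot\prod_j\theta_{\lambda_j}^{\operatorname{wr}_j}$ is invariant under all the moves. The framed tangle determines the numbers $\operatorname{wr}_j$, so it determines $\Phi$. ∎

### 6.2. Convergence

Caps produce unbounded complexes, so we must check that Euler characteristics make sense. Write $\operatorname{low}M$ for the lowest degree of $M$, with $\operatorname{low}0=\infty$.

For a finite dimensional $A$-module $M$, put
$$g_k(M)=\operatorname{low}\operatorname{Tor}_k^A(A/\operatorname{rad}A,M),$$
where $\operatorname{rad}$ is the graded radical. Call $M$ **tame** if $g_k(M)\to\infty$. By considering minimal resolutions, this is equivalent to having a resolution by finitely generated projectives whose lowest degrees tend to infinity. So tame modules are closed under $\circ$. If two terms of a short exact sequence are tame, then so is the third.

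**Lemma 6.3.** *Every finite dimensional $T^{\underline\lambda}$-module is tame.*

*Proof.* By Lemma 2.5, we may assume there is one red letter $\lambda$, so that $A=H$. Call a module one-sided if all its words begin in red or all its words end in red. We show that one-sided modules are tame by induction on the length $n$ of their words. The case $n=1$ is trivial.

Fix $n\ge2$ and a weight $\mu$ in which a nonzero one-sided module $M$ exists. Then $\mu\ne\lambda$ is a weight of $V_\lambda$. The degree of $\tau_w$ for the longest permutation $w$ is
$$c=-\sum_{k<l}(\operatorname{wt}a_k,\operatorname{wt}a_l)=\tfrac12\big((\lambda+\rho,\lambda+\rho)-(\mu+\rho,\mu+\rho)\big),$$
where $\rho$ is the half-sum of the positive roots. The standard inequality for weights of $V_\lambda$ gives $c>0$.

For $J\subset\{1,\dots,n-1\}$, let $H_J$ be generated by the idempotents, the dots, and the $\tau_j$ with $j\in J$. The natural surjections, with the usual signs, form a complex
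$$0\to N_{n-1}\to\cdots\to N_1\to N_0=M\to0,\qquad N_p=\bigoplus_{|J|=n-1-p}H\otimes_{H_J}M.$$
Here $H\otimes_{H_J}M=\bigoplus\tau_w\otimes M$, summed over those $w$ with $ws_j>w$ for all $j\in J$.

Filter by the length of $w$. By straightening, the associated graded complex is a direct sum over $w$. The summand for $w$ is $M$ tensored with the augmented complex of the simplex on $\{j:ws_j>w\}$. This is acyclic unless $w$ is the longest permutation. We obtain an exact sequence
$$0\to M'\to N_{n-1}\to\cdots\to N_1\to M\to0,$$
where the character of $M'$ is that of $z^cM$ with all words reversed. In particular, $M'$ is one-sided and $\operatorname{low}M'=\operatorname{low}M+c$.

For $p\ge1$, the module $N_p$ is filtered by products of one shorter one-sided module and some simple $R$-modules. These are tame by induction and (Q3).

Let $g(k)$ be the minimum of $g_k(S)-\operatorname{low}S$ over the one-sided simples $S$ of weight $\mu$. There are finitely many up to shift. Passing to composition factors gives $g_k(M')\ge\operatorname{low}M'+g(k)$. Applying the exact sequence to each simple therefore gives, for $k\geq n-1$,
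$$g(k)\ge\min\{h(k),\ c+g(k-n+1)\},$$
where $h(k)\to\infty$ accounts for the terms $N_p$. Since $c>0$, iterating this inequality shows that $g(k)\to\infty$. ∎

Call a complex in $\mathcal D$ **convergent** if its cohomology groups are finite dimensional and $\operatorname{low}H^{-k}\to\infty$. Such a complex has a class $\sum(-1)^k[H^k]$ in the Grothendieck group with coefficients in $\mathbb Z((z^{1/D}))$.

The functors $\mathbb B_k^{\pm1}$ and $U$ send simples to bounded complexes of finite dimensional modules. For a simple $S$, the module $\operatorname{Res}S$ is filtered by outer products whose first factor is a simple $T$-module. So $U^tS$ is convergent by Lemma 6.3.

Let $\Psi$ be any of these functors and let $X$ be convergent. There are finitely many simples up to shift. So the spectral sequence $H^a(\Psi H^bX)\Rightarrow H^{a+b}(\Psi X)$ has finite total dimension below any given internal degree. Hence $\Psi X$ is convergent and $[\Psi X]=[\Psi][X]$.

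### 6.3. The Euler characteristic

For a framed labeled link $\mathcal L$, define
$$\mathcal K(\mathcal L,\{\lambda_j\})=H^*\big(\Phi(\mathcal L)\Bbbk\big)\Big[\sum_jm_{\lambda_j}(\operatorname{wr}_j+1)\Big].$$

*Proof of Theorem A.* Invariance is Theorem 6.2, and the finiteness statements follow from Section 6.2. We compare $[\Phi]$ with the Reshetikhin–Turaev functor for the standard twist $t_\lambda=q^{(\lambda,\lambda+2\rho)}$. The crossings agree by Corollary 4.4.

The class $c_\lambda=[L_\lambda]$ is a nonzero invariant vector. By naturality of the braiding, $[\cup_j]$ inserts this vector after $j$ tensor factors. For each component, identify $V_{\lambda^*}$ with $V_\lambda^*$ so that $c_\lambda$ is the coevaluation. Then the cups of one orientation agree.

For the other orientation, the Reshetikhin–Turaev cup is $t_\lambda\mathcal Rc_\lambda$, whereas ours is $c_{\lambda^*}=[\theta_\lambda]^{-1}\mathcal Rc_\lambda$. Now $\mathcal R^2$ acts on invariants by $t_\lambda^{-2}$, so $[\theta_\lambda]^2=t_\lambda^{-2}$. Since $[\theta_\lambda]=(-1)^{m_\lambda}z^{b_\lambda}$, we get
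$$[\theta_\lambda]=(-1)^{m_\lambda}t_\lambda^{-1}.$$
Thus these two cups differ by $(-1)^{m_\lambda}$.

By Lemma 5.4, $[\cap_0]$ is a bilinear form on the first two factors, tensored with the identity. The cancellation relation determines this form from the cups. So the caps also agree for one orientation and differ by $(-1)^{m_\lambda}$ for the other. Naturality of the braiding extends this to every $\cap_j$.

Each component thus contributes a sign $(-1)^{m_{\lambda_j}}$ for every extremum traversed from left to right. The number of these is congruent modulo 2 to the rotation number, and hence to $\operatorname{wr}_j+1$. The shift in the definition of $\mathcal K$ cancels these signs. So
$$\sum_{k,d}(-1)^kq^{-d}\dim\mathcal K^{k,d}(\mathcal L,\{\lambda_j\})$$
is the Reshetikhin–Turaev invariant. ∎

**Remark 6.4.** By (3.1), $T$ is filtered by standard products. So $\mathbb B_kT$ lies in degree zero by Lemma 4.2, and it is the braiding bimodule of [W]. The cup $-\circ L_\lambda$ is his standardization with $L_\lambda$. Thus we have used Webster's building blocks, apart from shifts and the use of left modules. We do not reprove his separate comparison theorems with category $\mathcal O$ and Khovanov homology.

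## References

[Br] J. Brundan, *On the definition of Kac–Moody 2-category*, Math. Ann. 364 (2016).

[BKM] J. Brundan, A. Kleshchev, P. McNamara, *Homological properties of finite-type Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014).

[CK] S. Cautis, J. Kamnitzer, *Knot homology via derived categories of coherent sheaves II*, Invent. Math. 174 (2008).

[DN] B. Dupont, G. Naisse, *Categorification of infinite-dimensional $\mathfrak{sl}_2$-modules and braid group 2-actions I*, arXiv:2103.14760.

[FY] P. Freyd, D. Yetter, *Braided compact closed categories with applications to low dimensional topology*, Adv. Math. 77 (1989).

[Ka] S.-I. Kato, *Duality for representations of a Hecke algebra*, Proc. Amer. Math. Soc. 119 (1993).

[Kh] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000).

[KK] S.-J. Kang, M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).

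[KL1] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[KL2] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups II*, Trans. Amer. Math. Soc. 363 (2011).

[KMPY] M. Kashiwara, T. Miwa, J.-U. Petersen, C. M. Yung, *Perfect crystals and $q$-deformed Fock spaces*, Selecta Math. 2 (1996).

[KR] M. Khovanov, L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008).

[LV] A. Lauda, M. Vazirani, *Crystals from categorified quantum groups*, Adv. Math. 228 (2011).

[McN] P. McNamara, *Finite dimensional representations of Khovanov–Lauda–Rouquier algebras I: finite type*, J. Reine Angew. Math. 707 (2015).

[MS] V. Mazorchuk, C. Stroppel, *A combinatorial approach to functorial quantum $\mathfrak{sl}_k$ knot invariants*, Amer. J. Math. 131 (2009).

[Oh] T. Ohtsuki, *Quantum invariants*, World Scientific, 2002.

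[Ri] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).

[Ros] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998).

[Rou] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).

[W] B. Webster, *Knot invariants and higher representation theory*, Mem. Amer. Math. Soc. 250 (2017), no. 1191.

[W2] B. Webster, *Weighted Khovanov–Lauda–Rouquier algebras*, Doc. Math. 24 (2019).

[Yo] Y. Yonezawa, *Khovanov–Lauda–Rouquier subalgebras and redotted Webster algebras*, arXiv:2203.15964.
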